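# Optimal Local Kinetic and Thermokinetic Uncertainty Relations in Nonlinear Bosonic Transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** In linear bosonic systems, the activity of a single contact bounds the precision of a current. Nonlinearities can break this local bound, as was recently shown for the spin-boson model. We determine the largest possible violation for multilevel systems weakly coupled to two thermal baths. For a single mode with arbitrary anharmonicity, the local kinetic and thermokinetic bounds hold after multiplication by $2Z/(Z+1)$, where $Z$ is the partition function at the hotter temperature. This factor is optimal for every spectrum. Its supremum is $4/3$ for the spin-boson model and $2d/(d+1)$ for $d$ levels. The entropy-inference bound of linear transport is restored by an optimal factor of four. For arbitrary transitions among $d\ge3$ nondegenerate levels, the optimal factor in the local kinetic bound is exactly $d-1$.

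## I. Introduction

Currents through small devices fluctuate, and suppressing these fluctuations has a cost. The thermodynamic uncertainty relation measures this cost by the entropy production [1], the kinetic uncertainty relation (KUR) by the activity [2], and the thermokinetic uncertainty relation (TKUR) by both [3]. In linear bosonic transport, the total activity can be replaced by the *local* activity of the measured contact, which gives much tighter bounds [4].

Palmqvist, Magazzù, Grifoni and Splettstoesser [5] asked how much nonlinearities affect these local bounds. They showed that the weakly coupled nonequilibrium spin-boson model (NESB) breaks the local KUR, the local TKUR and an entropy-inference bound. In their sampled parameter range, the precision reaches about $1.16$ times the local activity. Their analysis leaves open how large the violation can be and what happens beyond two levels. Local bounds of general validity exist [6,7], but they involve the response of the current to a change of coupling.

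The closest results on the precision itself come from Markov networks. A passage time through $N$ states has relative variance at least $1/N$ [8]. A cycle of length $N$ and affinity $A$ has Fano factor at least $N^{-1}\coth(A/2N)$, with extensions to multicyclic networks [9,10]. Pseudo-entropy production bounds all currents [11] and has been refined for partially observed networks [12]. In our setting, these ideas give violation factors of at most $2$ for a single mode and $d$ for a general $d$-level system. Neither is optimal at finite $d$, because a thermal bath never excites a transition faster than it relaxes it.

In this paper, we find the optimal factors, and thereby obtain local bounds that hold for arbitrarily strong nonlinearity and contain no response term.

| Central system | Supremum of precision over local activity |
|---|---|
| Spin-boson model | $4/3$ |
| Single mode with given spectrum and hot temperature | $2Z/(Z+1)$ |
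| Single mode with $d$ levels | $2d/(d+1)$ |
| Arbitrary transitions among $d\ge3$ levels | $d-1$ |

Section II introduces the trade-off relations and the model. Section III treats a single anharmonic mode, and Sec. IV general multilevel systems. The longer derivations are in the appendices.

## II. Trade-off relations and dynamical activity

### A. Trade-off relations

We set $\hbar=k_{\rm B}=1$. A steady-state current with mean $I$ and zero-frequency noise $S$ has precision $\mathcal P=I^2/S$. Let $\sigma$ be the entropy production rate, $\mathcal K_\alpha$ the activity of bath $\alpha$, and $I^{(N)}$, $S^{(N)}$ the excitation current and its noise. For linear bosonic systems one has [4,5]

$$
\mathcal P\le\mathcal B(\sigma,\mathcal K^{\rm cross})\le\mathcal K^{\rm cross}\le\mathcal K_\alpha,\qquad \mathcal P\le S^{(N)},\qquad C(S^{(N)},\mathcal P)\le\frac\sigma2 .\tag{1}
$$

Here $\mathcal K^{\rm cross}$ is the part of the local activity due to transfers between the baths. The TKUR function and the inference function are

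$$
\mathcal B(\sigma,\mathcal K)=\mathcal K\tanh^2\Omega,\qquad \Omega\tanh\Omega=\frac{\sigma}{2\mathcal K},\tag{2}
$$

$$
C(y,z)=\sqrt{yz}\,\operatorname{artanh}\sqrt{z/y}=\sum_{n\ge0}\frac{z^{n+1}}{(2n+1)y^n},\qquad 0\le z<y.\tag{3}
$$

Each term of the series is convex and homogeneous of degree one. Hence $C$ is subadditive. It is also decreasing in $y$ and increasing in $z$, and $C(\mathcal K,\mathcal B(\sigma,\mathcal K))=\sigma/2$.

### B. Model and dynamical activity

The central system has $d$ nondegenerate levels $E_i$. It is coupled to baths L and R at different inverse temperatures $0<\beta_\alpha<\infty$. As for the NESB in Ref. [5], we use the secular weak-coupling master equation, so the populations obey a rate equation.

Bath $\alpha$ excites a transition of frequency $\omega$ at rate $\gamma n_\alpha(\omega)$ and relaxes it at rate $\gamma[1+n_\alpha(\omega)]$, where $n_\alpha$ is the Bose function. The coupling $\gamma\ge0$ may depend freely on the bath and the transition. A transition together with a bath for which $\gamma>0$ is called a *link*. We assume that the links connect all levels, and denote the steady-state populations by $\pi_i$.

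For an oriented link $e:i\to l$, let $\phi_e^+$ and $\phi_e^-$ be the forward and backward probability fluxes, and put

$$
j_e=\phi_e^+-\phi_e^-,\qquad a_e=\phi_e^++\phi_e^-,\qquad s_e=\frac{\phi_e^-}{\phi_e^+}=\frac{\pi_l}{\pi_i}e^{\beta_\alpha(E_l-E_i)}.\tag{4}
$$

The local activity $\mathcal K_\alpha$ is the sum of $a_e$ over the links of bath $\alpha$. At weak coupling it equals the correlator-based activity [5].

A *current* adds a weight $x_e$ for each forward jump along $e$ and $-x_e$ for each backward jump. Energy and excitation currents are special cases. All bounds below hold for every current.

### C. Variational bound on precision

**Lemma 1.** *For any real numbers $g_i$ with $\sum_i\pi_ig_i=1$,*

$$
\mathcal P\le\mathcal Q(g):=\sum_{e:\,i\to l}\frac{(\phi_e^+g_i-\phi_e^-g_l)^2}{a_e}.\tag{5}
$$

*If the links form exactly one cycle, every current with nonzero mean has $\mathcal P=\min_g\mathcal Q(g)$.*

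This tool is not new. The choice $g=1$ is the pseudo-entropy bound [11], and the optimization is a form of the theory of correlation-improved bounds and hyperaccurate currents [13]. Appendix A gives a short proof. Our task is to construct test functions $g$ that work for all couplings.

## III. Single anharmonic mode

### A. Energy transport, entropy production and activities

Consider a ladder $E_0<\dots<E_{d-1}$ in which the baths connect neighboring levels only. This describes a truncated Kerr oscillator or transmon, and for $d=2$ the NESB. The frequencies $\omega_k=E_k-E_{k-1}$ are arbitrary. We label the cold and hot baths by c and h, and define $A_k=(\beta_{\rm c}-\beta_{\rm h})\omega_k>0$.

In the steady state, the total upward and downward fluxes on transition $k$ have a common value $\phi_k$. Let $p_k$ and $q_k$ be the fractions of the upward and downward flux carried by the cold bath. Detailed balance gives $q_k(1-p_k)=e^{A_k}p_k(1-q_k)$. The current and the cross activity of the transition are

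$$
j_k=\phi_k(q_k-p_k),\qquad \kappa_k=\phi_k[q_k(1-p_k)+p_k(1-q_k)],
$$

and they satisfy $j_k=\kappa_k\tanh(A_k/2)$. Summing over transitions,

$$
|I^{(N)}|=\sum_kj_k,\qquad\sigma=\sum_kj_kA_k,\qquad\mathcal K^{\rm cross}=\sum_k\kappa_k.\tag{6}
$$

The local activities are $\mathcal K_{\rm c}=\mathcal K^{\rm cross}+2\sum_k\phi_kp_kq_k$ and $\mathcal K_{\rm h}=\mathcal K^{\rm cross}+2\sum_k\phi_k(1-p_k)(1-q_k)$. For $d=2$, this is the splitting into cross and auto terms used in Ref. [5].

We also introduce angles $\theta_k\in[0,\pi/2)$ and a reference precision $\mathcal P_0$ through

$$
\epsilon_k=(q_k-p_k)\tanh\frac{A_k}2=1-\cos\theta_k,\qquad\mathcal P_0=\sum_k\phi_k\epsilon_k=\sum_kj_k\tanh\frac{A_k}2.\tag{7}
$$

Clearly $\mathcal P_0\le|I^{(N)}|$. For $j_k>0$ we have $\phi_k\epsilon_k=j_k^2/\kappa_k$ and $C(\kappa_k,j_k^2/\kappa_k)=j_kA_k/2$. Subadditivity gives $C(\mathcal K^{\rm cross},\mathcal P_0)\le\sigma/2$, that is,

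$$
\mathcal P_0\le\mathcal B(\sigma,\mathcal K^{\rm cross}).\tag{8}
$$

The two links of transition $k$ contribute to Eq. (5) the amount

$$
\mathcal Q_k=\frac{\phi_k}{2}\Big[(g_{k-1}-g_k)^2+\frac{\epsilon_k}{2-\epsilon_k}(g_{k-1}+g_k)^2\Big].\tag{9}
$$

To check this, expand both terms in $g_{k-1}\pm g_k$. The mixed terms cancel, and $(p_k+q_k)(2-p_k-q_k)=2\kappa_k/\phi_k-(q_k-p_k)^2$. For $\theta_k>0$, Eq. (9) can be written as

$$
\mathcal Q_k=\phi_k\epsilon_k\,\frac{g_{k-1}^2+g_k^2-2g_{k-1}g_k\cos\theta_k}{\sin^2\theta_k}.\tag{10}
$$

### B. Trade-off relations

#### 1. Local KUR and TKUR

**Theorem 1.** *Let $Z=\sum_ke^{-\beta_{\rm h}(E_k-E_0)}$ and $\nu=2Z/(Z+1)$. Every current through the ladder obeys $\mathcal P\le\nu\mathcal P_0$. Consequently, for either bath $\alpha$,*

$$
\mathcal P\le\nu\,\mathcal B(\sigma,\mathcal K^{\rm cross})\le\nu\,\mathcal K^{\rm cross}\le\nu\,\mathcal K_\alpha,\qquad\mathcal P\le\nu|I^{(N)}|\le\nu^2S^{(N)}.\tag{11}
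$$

*For every spectrum and every $\beta_{\rm h}$, the energy current comes arbitrarily close to saturating all these inequalities simultaneously, with $\alpha={\rm c}$.*

The idea is that a large $\theta_k$, which allows noise suppression, also depletes all levels above transition $k$. To quantify this, put $w_k=(\pi_k/\pi_0)e^{\beta_{\rm h}(E_k-E_0)}$. The ratio of the total upward and downward rates gives

$$
\frac{w_k}{w_{k-1}}=1-q_k(1-e^{-A_k}),\qquad p_k=q_ke^{-A_k}\frac{w_{k-1}}{w_k}\ge q_ke^{-A_k}.
$$

Thus $\epsilon_k\le q_k-p_k\le q_k(1-e^{-A_k})$, and therefore

$$
w_k\le w_{k-1}\cos\theta_k.\tag{12}
$$

Appendix B derives the following from Eq. (12).

**Lemma 2.** *There are angles $\chi_k\in[0,\pi/2]$ with*

$$
|\chi_k-\chi_{k-1}|\le\theta_k\le\chi_k+\chi_{k-1},\qquad\sum_k\pi_k\cos\chi_k\ge\nu^{-1/2}.\tag{13}
$$

*Proof of the bounds in Theorem 1.* Take $g_k=\lambda\cos\chi_k$, where normalization and Eq. (13) give $\lambda^2\le\nu$. The identity

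$$
\sin^2\theta-\cos^2\chi-\cos^2\chi'+2\cos\theta\cos\chi\cos\chi'=[\cos(\chi-\chi')-\cos\theta][\cos\theta-\cos(\chi+\chi')]
$$

shows that the fraction in Eq. (10) is at most $\lambda^2$. If $\theta_k=0$, then $g_k=g_{k-1}$ and $\mathcal Q_k=0$. Lemma 1 now yields $\mathcal P\le\nu\mathcal P_0$.

Equation (8) gives the first chain in Eq. (11), and $\mathcal P_0\le|I^{(N)}|$ gives $\mathcal P\le\nu|I^{(N)}|$. Applied to the excitation current, the latter reads $|I^{(N)}|\le\nu S^{(N)}$. ∎

Optimality is shown in Sec. III B 3. Since $Z$ increases with the number of levels kept, the bounds extend to any infinite ladder whose transport quantities are the limits of those of its truncations.

#### 2. Entropy-inference bound

A second pair of bounds needs no knowledge of the spectrum.

**Theorem 2.** *With $\Omega$ defined by Eq. (2) for $\mathcal K=\mathcal K^{\rm cross}$, every current through the ladder obeys*

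$$
\mathcal P\le\frac{2}{1+\operatorname{sech}\Omega}\,\mathcal B(\sigma,\mathcal K^{\rm cross}),\qquad C(4S^{(N)},\mathcal P)\le\frac\sigma2.\tag{14}
$$

*For every $\Omega>0$, there are ladders that come arbitrarily close to saturating both inequalities.*

*Proof of the bounds.* All sums run over transitions with $j_k>0$. Put $S_k=\frac12\phi_k(p_k+q_k)(2-p_k-q_k)$. Lemma 1 with $g=1$ gives $\mathcal P\le\sum_kj_k^2/S_k$.

For the excitation current, the quantities $z_e$ in the noise formula (A2) differ by one between the two equally oriented links of a transition. These links have activities $a_{\rm c}=\phi_k(p_k+q_k)$ and $a_{\rm h}=2\phi_k-a_{\rm c}$, so they contribute at least $a_{\rm c}a_{\rm h}/(a_{\rm c}+a_{\rm h})=S_k$. Hence $S^{(N)}\ge\sum_kS_k$.

Concavity of $\tanh$ on the positive axis gives

$$
\frac{j_k}{2S_k}=\frac12\tanh\Big(\frac12\ln\frac{q_k}{p_k}\Big)+\frac12\tanh\Big(\frac12\ln\frac{1-p_k}{1-q_k}\Big)\le\tanh\frac{A_k}4.\tag{15}
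$$

This step is the $N=2$ case of the cycle bound of Ref. [9]. It implies $C(4S_k,j_k^2/S_k)\le j_kA_k/2$. Subadditivity and monotonicity of $C$ prove the second inequality in Eq. (14).

For the first, put $u_k=A_k/2$. Equation (15) gives

$$
\mathcal P\le2\sum_k\kappa_k(1-\operatorname{sech}u_k),\qquad\frac\sigma2=\sum_k\kappa_ku_k\tanh u_k.
$$

As a function of $u\tanh u$, the quantity $1-\operatorname{sech}u$ has slope $(\cosh u+u/\sinh u)^{-1}$. This slope decreases, because $\sinh u\cosh u\ge u$. Jensen's inequality therefore gives $\mathcal P\le2\mathcal K^{\rm cross}(1-\operatorname{sech}\Omega)$, which is the claim. ∎

For the excitation current, the inference bound reads

$$
\sigma\ge4|I^{(N)}|\operatorname{artanh}\frac{|I^{(N)}|}{2S^{(N)}}.
$$

Unlike its linear counterpart, which diverges for the NESB at unit Fano factor [5], it is always finite. It also improves on the thermodynamic uncertainty relation.

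#### 3. Optimality and the spin-boson limit

Couple the cold bath to transition $1$ only, and let the hot couplings of all higher transitions become large compared with those of transition $1$. The links form one cycle, so Lemma 1 is an equality. The populations do not depend on the large couplings, and these couplings force $g_1=\dots=g_{d-1}$ in the minimum. Minimizing Eq. (10) subject to $\pi_0g_0+(1-\pi_0)g_1=1$ gives

$$
\mathcal P\to\frac{\mathcal P_0}{1-2\epsilon_1\pi_0(1-\pi_0)},\qquad\pi_0=\Big[1+(Z-1)\frac{1-q_1}{1-p_1}\Big]^{-1}.\tag{16}
$$

For $d=2$ no limit is needed, and Eq. (16) reproduces the NESB noise of Ref. [5].

*Theorem 1.* Choose $q_1=Z/(Z+1)$ and let $\beta_{\rm c}\to\infty$. Then $p_1\to0$, $\epsilon_1\to\nu/2$ and $\pi_0\to1/\nu$, so $\mathcal P/\mathcal P_0\to\nu$. In this limit $\mathcal P_0$, $|I^{(N)}|$, $\mathcal B$, $\mathcal K^{\rm cross}$ and $\mathcal K_{\rm c}$ coincide, and $S^{(N)}=(I^{(N)})^2/\mathcal P$. All of Eq. (11) is saturated.

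*Theorem 2.* Choose $A_1=2\Omega$, $p_1+q_1=1$, and a ladder with $Z=1+e^\Omega$. Then $\pi_0=1/2$ and $\epsilon_1=1-\operatorname{sech}\Omega$. Equation (16) gives equality in the first bound of Eq. (14). It also gives $S^{(N)}\to S_1$, and Eq. (15) is an equality, so the second bound is saturated too. ∎

Since $Z<d$, with $Z\to d$ as $\beta_{\rm h}\to0$, the supremum of $\mathcal P/\mathcal K_{\rm c}$ over $d$-level ladders is $2d/(d+1)$. For the NESB,

$$
\nu=\frac{2+4n_{\rm h}}{2+3n_{\rm h}}<\frac43,
$$

and this value is approached for $n_{\rm c}\to0$ at the coupling ratio $\gamma_{\rm c}/\gamma_{\rm h}=1+2n_{\rm h}$. The optimum thus lies at asymmetric couplings that the sampling in Ref. [5] did not cover.

## IV. Multilevel systems with arbitrary transitions

### A. Local KUR and TKUR

We now allow both baths to connect any pair of levels.

**Theorem 3.** *For $d\ge3$, every current obeys*

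$$
\mathcal P\le(d-1)\,\mathcal K_\alpha,\qquad\alpha={\rm L},{\rm R}.\tag{17}
$$

*For either bath and any two different temperatures, the factor $d-1$ cannot be lowered, even for the energy current. Moreover, $\mathcal P\le d\,\mathcal B(\sigma,\mathcal K_\alpha)$.*

Appendix C proves both bounds. A factor $d$ in Eq. (17) would require a cycle of $d$ irreversible steps through equally populated levels. Thermal baths forbid this, since an upward step can be nearly irreversible only if its upper level is nearly empty. The theorem says that this costs exactly one level, however many cycles compete.

### B. Optimality

Take $\alpha={\rm L}$ and consider the single cycle $0\to d-1\to d-2\to\dots\to1\to0$. The hot bath drives $0\to d-1$, the cold bath drives $d-1\to d-2$, and bath R drives the remaining steps. Whether L is hot or cold, it has exactly one link.

Choose $\bar\beta$ with $\beta_{\rm h}<\bar\beta<\beta_{\rm c}$. Set $E_k=\Lambda\varepsilon_k$, with $0=\varepsilon_0<\dots<\varepsilon_{d-1}=1$ and $\beta_{\rm c}(1-\varepsilon_{d-2})>\bar\beta$. Prescribe the populations $\pi_0=\dots=\pi_{d-2}$ and $\pi_{d-1}=e^{-\bar\beta\Lambda}\pi_0$. By Eq. (4), the flux ratios of the three kinds of link are

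$$
e^{-(\bar\beta-\beta_{\rm h})\Lambda},\qquad e^{-[\beta_{\rm c}(1-\varepsilon_{d-2})-\bar\beta]\Lambda},\qquad e^{-\beta_{\rm R}(\varepsilon_k-\varepsilon_{k-1})\Lambda}.
$$

All are below one. We can therefore choose the couplings so that every link carries the same current $j>0$, which makes $\pi$ stationary.

As $\Lambda\to\infty$, all $s_e\to0$. Hence $\mathcal K_{\rm L}\to j$, and the quadratic form $\mathcal Q(g)$ tends to $j\sum_ig_i^2$. The equality case of Lemma 1 gives

$$
\mathcal P\to j\Big/\lim_{\Lambda\to\infty}\sum_i\pi_i^2=(d-1)j.
$$

This proves optimality. Because $\mathcal B\le\mathcal K_{\rm L}$, it also shows that the worst violation factor of the local TKUR lies between $d-1$ and $d$.

## V. Conclusion

We have determined how far nonlinearities can break the local KUR in weak-coupling transport between two bosonic baths. For a single mode, the optimal factor $2Z/(Z+1)$ depends only on the thermal weight of the ground state, and the same factor repairs the local TKUR. It stays below two for any anharmonicity. With unrestricted transitions, the optimal KUR factor is $d-1$ for $d\ge3$.

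The bounds also serve as diagnostics. Within this model, a measured ratio $R=\mathcal P/\mathcal K_\alpha>4/3$ excludes a two-level system. A ratio $R>2$ excludes every ladder and certifies at least $R+1$ levels. Superconducting heat valves with frequency-selective baths [14] are natural candidates for such tests.

Our results assume weak coupling, a nondegenerate spectrum and the long-time limit. We make no claim about strong coupling or steady-state coherence, and the optimal TKUR factor for unrestricted transitions is fixed only to within one unit.

## Appendix A: Proof of Lemma 1

The chain is irreducible, so its Poisson equation has a solution $f$. With $z_e=x_e+f_l-f_i$ for $e:i\to l$, this equation reads

$$
\sum_{e\text{ leaving }i}\phi_e^+z_e-\sum_{e\text{ entering }i}\phi_e^-z_e=\pi_iI\qquad\text{for all }i.\tag{A1}
$$

Let $X(t)$ be the integrated current and $i(t)$ the occupied level. By Eq. (A1), $X(t)+f_{i(t)}-It$ is a martingale with jumps $\pm z_e$. Since $f$ is bounded,

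$$
S=\sum_ea_ez_e^2.\tag{A2}
$$

Multiplying Eq. (A1) by $g_i$ and summing gives $I=\sum_ez_e(\phi_e^+g_i-\phi_e^-g_l)$. The Cauchy–Schwarz inequality then gives $I^2\le S\,\mathcal Q(g)$.

Now let $g$ be a minimizer, and choose the weights $x_e=(\phi_e^+g_i-\phi_e^-g_l)/a_e$. The Lagrange condition for $g$ is Eq. (A1) with $f=0$ and $I=\mathcal Q(g)$. Equation (A2) gives $S=\mathcal Q(g)$, so this current attains the bound.

If there is only one cycle, any two currents with nonzero mean are proportional up to a term that stays bounded in time. They therefore have the same precision. ∎

## Appendix B: Proof of Lemma 2

Put $r=1/Z$ and $\zeta=\nu^{-1/2}=\sqrt{(1+r)/2}$. Define $\chi_0\in(0,\pi/2)$ by

$$
\cos\chi_0=\frac{1+3r}{4\zeta^3},\qquad\sin\chi_0=\frac{(1-r)\sqrt{1+2r}}{4\zeta^3}.
$$

This is consistent because $(1+3r)^2+(1-r)^2(1+2r)=2(1+r)^3=16\zeta^6$. It follows that

$$
\cos\chi_0-\zeta=\frac{r(1-r)}{4\zeta^3}>0.\tag{B1}
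$$

For $\theta\in[0,\pi/2]$, write $x=\cos\theta$, $D=1+r-rx$ and $F=\sqrt{(1+2r)(1-x^2)}$. Then $D\ge1$ and $D^2-F^2=[r-(1+r)x]^2$, so $D\ge F$. Expanding both sides verifies the identity

$$
r^2-4\zeta^3\cos\theta\,[\zeta-\cos(\theta-\chi_0)]=(D-F)\,[D+F-(1-r)x]\ge0.\tag{B2}
$$

For $k\ge1$, define

$$
\Theta_k=\max_{l\le k}\theta_l,\qquad\chi_k=\max\{\chi_0,\,\Theta_k-\chi_0\}.
$$

The sequence $\chi_k$ is nondecreasing and lies in $[0,\pi/2]$. It satisfies $\chi_k+\chi_{k-1}\ge\Theta_k\ge\theta_k$. If it increases at step $k$, then $\chi_k=\theta_k-\chi_0$, so the increment is at most $\theta_k$. This proves the first part of Eq. (13).

Suppose that $\cos\chi_k<\zeta$. By Eq. (B1) we have $\chi_k=\Theta_k-\chi_0$, and by Eq. (12) we have $w_k\le\cos\Theta_k$. Equation (B2) then gives

$$
w_k(\cos\chi_k-\zeta)\ge-\frac{r^2}{4\zeta^3}.
$$

This holds trivially when $\cos\chi_k\ge\zeta$.

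Finally, $\pi_k\propto\rho_kw_k$, where $\rho$ is the hot Gibbs distribution, $\rho_0=r$ and $w_0=1$. Therefore

$$
\sum_k\rho_kw_k(\cos\chi_k-\zeta)\ge r\,\frac{r(1-r)}{4\zeta^3}-(1-r)\frac{r^2}{4\zeta^3}=0.
$$

This is the second part of Eq. (13). ∎

## Appendix C: Proof of the bounds in Theorem 3

### 1. Reduction to cycles

By symmetry, take $\alpha={\rm L}$. Orient every link so that $j_e\ge0$, and put $\mu_i=\pi_ie^{\beta_{\rm R}E_i}$. An R-link $i\to l$ has $s_e=\mu_l/\mu_i$, so $\mu$ strictly decreases along every R-link that carries current.

As in Ref. [10], decompose the stationary current into simple directed cycles, $j_e=\sum_{\mathcal C\ni e}J_{\mathcal C}$ with $J_{\mathcal C}\ge0$. Each cycle contains an L-link, because $\mu$ cannot decrease all the way around.

We take $g=\lambda v$, with $0\le v_i\le1$ and $\lambda^{-1}=\sum_i\pi_iv_i$. A current-carrying link contributes $\lambda^2j_eb_e$ to $\mathcal Q$ and has activity $j_eW_e$, where

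$$
b_e=\frac{(v_i-s_ev_l)^2}{1-s_e^2},\qquad W_e=\frac{1+s_e}{1-s_e}\ge1.
$$

Since $|v_i-s_ev_l|\le1$, we always have

$$
b_e\le\frac{W_e}{(1+s_e)^2}\le W_e.\tag{C1}
$$

A link without current contributes $\lambda^2a_e(v_i-v_l)^2/4$. In all choices below, this vanishes for R-links and is at most $a_e$ for L-links, because $\lambda^2\le2$. It therefore suffices to show, for each cycle,

$$
\lambda^2\sum_{e\in\mathcal C}b_e\le(d-1)\sum_{e\in\mathcal C\cap{\rm L}}W_e.\tag{C2}
$$

For $v=1$ we have $\lambda=1$ and $b_e=1/W_e\le1$. Then Eq. (C2) holds for every cycle with at most $d-1$ links or at least two L-links.

The only remaining possibility is a cycle $\mathcal C^*$ through all $d$ levels with exactly one L-link. Suppose it exists, and relabel the levels along it as $1,\dots,d$, so that $\mu_1>\dots>\mu_d$ and its L-link is $d\to1$. This ordering shows that $\mathcal C^*$ is unique. It also shows that every R-link carries current from a smaller to a larger label.

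### 2. Lowering the test function at one level

Choose a level $m$. Let $\tau<1$ be the larger of $\mu_m/\mu_{m-1}$ and $\mu_{m+1}/\mu_m$, omitting a ratio that does not exist. Set $v_m=\tau$ and $v_i=1$ for $i\ne m$, and define

$$
\psi(s)=\frac{(\tau-s)^2}{1-s^2}.
$$

A link leaving $m$ has $b_e=\psi(s_e)$. A link entering $m$ has $b_e=1-\tau^2+\psi(s_e)$. For $0\le t<1$,

$$
\psi(\tau t)\le\tau^2\,\frac{1-t}{1+t},\qquad\psi(\tau)=0.\tag{C3}
$$

Every R-link touching $m$ has $s_e\le\tau$. Hence all R-links have $b_e\le1$.

### 3. The case $E_d>E_1$

Take $m=d$, so that $\tau=\mu_d/\mu_{d-1}$. Put $y=\mu_{d-1}/\mu_1$ and $\eta=(1-y)/(1+y)$. The links obey the following estimates.

- An R-link not touching $d$ has $s_e\ge y$, so $b_e\le\eta$.
- The R-link $d-1\to d$ has $b_e=1-\tau^2$.
- Any other R-link into $d$ has $s_e=\tau t$ with $t\ge y$, so $b_e\le1-\tau^2+\eta$ by Eq. (C3).
- An L-link leaving $d$ has $b_e=\psi(s_e)\le\tau^2+2s_e^2/(1-s_e^2)\le\tau^2+W_e-1$.

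Cut each cycle into segments, each consisting of a possibly empty path of R-links followed by one L-link of weight $W$. We claim that every segment has

$$
\sum b_e\le(d-2)\eta+W.
$$

If no R-link of the segment enters $d$, there are at most $d-2$ R-links, and Eq. (C1) proves the claim. If the last R-link is $d-1\to d$, at most $d-2$ others precede it. If it enters $d$ from another level, at most $d-3$ others precede it. In both cases the estimates above prove the claim.

Since $\eta\le1-y$, $W\ge1$ and $d\ge3$,

$$
(d-2)\eta+W\le W[d-1-(d-2)y]\le(d-1)W(1-y/2).
$$

The assumption $E_d>E_1$ gives $\pi_d\le\pi_d/\pi_1\le\mu_d/\mu_1=\tau y$. Therefore

$$
\lambda^{-1}=1-\pi_d(1-\tau)\ge1-y/4,\qquad\lambda^{-2}\ge1-y/2.
$$

Summing over segments proves Eq. (C2).

### 4. The case $E_d<E_1$

For a cycle with a single L-link $i\to l$, Eq. (4) gives

$$
1>\prod_es_e=e^{(\beta_{\rm L}-\beta_{\rm R})(E_l-E_i)}.
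$$

Applied to $\mathcal C^*$, this shows that $\beta_{\rm L}<\beta_{\rm R}$. In every such cycle the L-link therefore goes up in energy, and it satisfies

$$
s_e\ge\frac{\pi_l}{\pi_i}\ge\frac{\pi_l}{1-\pi_l}.\tag{C4}
$$

Let $s_*$ and $W_*$ belong to the L-link of $\mathcal C^*$. If $(d-1)W_*(W_*-1)\ge1$, then $v=1$ works for $\mathcal C^*$ as well, because $\sum b_e\le d-1+1/W_*\le(d-1)W_*$.

Otherwise, $W_*<d/(d-1)$. Using $W_*(W_*-1)=2s_*(1+s_*)/(1-s_*)^2$ and $d\ge3$, we also get $4s_*(1+s_*)<(1-s_*)^2$, which is equivalent to $(1+s_*)^2<4/3$.

Let $m$ be the less populated of levels $1$ and $2$. Then $\lambda\le1/(1-\pi_m)$. By Eq. (C4), $\lambda\le1+s_e$ for the L-link of every cycle whose only L-link ends at level $1$ or $2$. In particular, since $(1+s)^2\le(1+s)/(1-s)$,

$$
\lambda^2<\frac43,\qquad\lambda^2\le W_*<\frac d{d-1}.\tag{C5}
$$

Every path of R-links has $\sum b_e\le d-2$. This is clear unless the path is $1\to2\to\dots\to d$. For that path and $m=1$, the first link has $b_e=\psi(\tau)=0$. For $m=2$, one of the first two links has $s_e=\tau$, so their sum is at most $1-\tau^2+\tau^2=1$.

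Three types of cycle remain.

1. *One L-link, with parameters $s$ and $W$, ending at level $1$ or $2$.* Equation (C1) and $\lambda\le1+s$ give
$$\lambda^2\sum b_e\le(1+s)^2(d-2)+W\le(d-1)W.$$

2. *One L-link, ending at a level $l\ge3$.* There are at most $d-3$ R-links. By Eq. (C5),
$$\lambda^2\sum b_e\le\frac d{d-1}(d-2)W\le(d-1)W.$$

3. *At least two L-links, of total weight $W\ge2$.* There are at most $d-2$ R-links. By Eq. (C5) and $d\ge3$,
$$\lambda^2\sum b_e\le\frac43(d-2+W)\le\frac{2d}3W\le(d-1)W.$$

This proves Eq. (C2) in all cases, and hence Eq. (17).

### 5. Thermokinetic bound

The cycle decomposition gives $M:=\sum_ej_e\le d\,\mathcal K_{\rm L}$. We also have $\sigma=\sum_ej_e\ln(1/s_e)$. Lemma 1 with $g=1$ and Jensen's inequality yield

$$
\mathcal P\le\sum_ej_e\tanh\Big(\frac12\ln\frac1{s_e}\Big)\le M\tanh\frac\sigma{2M}\le d\,\mathcal K_{\rm L}\tanh\frac{\sigma}{2d\,\mathcal K_{\rm L}}.
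$$

Write $\sigma/2\mathcal K_{\rm L}=t\operatorname{artanh}t$ with $t=\tanh\Omega$. Pairing consecutive terms of the power series shows that $t\operatorname{artanh}t\le2\operatorname{artanh}t^2$. The last hyperbolic tangent is therefore at most $t^2$, which gives $\mathcal P\le d\,\mathcal B(\sigma,\mathcal K_{\rm L})$. ∎
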